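\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=30mm,left=25mm,right=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\e}{\varepsilon}
\newcommand{\ul}{{\rm ul}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Blow-up of the threshold integral]{Blow-up of the threshold integral and a Harnack inequality for semilinear heat equations without scale invariance}
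\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\ge3$ and $F(u)=\int_u^\infty d\tau/f(\tau)$.
The integrability of $F(u_0)^{-N/2}$ is known to be the threshold for the local solvability of $\partial_tu=\Delta u+f(u)$.
We show that the same quantity governs continuation.
If $q=\lim_{u\to\infty}f'(u)F(u)$ is finite and differs from the Sobolev value $(N+2)/4$, then the uniformly local integral of $F(u)^{-N/2}$ is unbounded along every nonnegative solution which blows up in finite time.
This answers the critical norm problem for $e^u$, $\exp(u^p)$, iterated exponentials and powers with logarithmic factors, with no assumption on symmetry or on the type of blow-up.
For supercritical growth the result follows from a Harnack inequality, which also gives rates and does not need the limit $q$ to exist.
In that range we also prove uniqueness in the threshold class.
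An example shows that the value $(N+2)/4$ must be excluded.
\end{abstract}

\maketitle

\section{Introduction and main results}
This paper deals with nonnegative solutions of the Cauchy problem
\begin{equation}\label{P}
\begin{cases}
\partial_tu=\Delta u+f(u)&\text{in }\RN\times(0,T),\\
u(x,0)=u_0(x)&\text{in }\RN,
\end{cases}
\end{equation}
where $N\ge3$ and
\begin{equation}\label{f}
f\in C^1(0,\infty)\cap C[0,\infty),\qquad f(u)>0,\ \ f'(u)\ge0,\ \ F(u):=\int_u^\infty\frac{d\tau}{f(\tau)}<\infty\ \ \text{for }u>0.\tag{f}
\end{equation}
We put $F(0):=F(+0)\in(0,\infty]$ and
\[
q_-:=\liminf_{u\to\infty}f'(u)F(u),\qquad q_+:=\limsup_{u\to\infty}f'(u)F(u).
\]
Since $fF>0$ and $(fF)'=f'F-1$, we always have $q_+\ge1$.
We write $f\in X_q$ if (\ref{f}) holds and $q_-=q_+=q<\infty$.
For $f(u)=u^p$ one has $q=p/(p-1)$, and for exponential nonlinearities $q=1$.
The Sobolev exponent $p_S:=(N+2)/(N-2)$ corresponds to
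\[
q_S:=\frac{N+2}4,
\]
and supercritical growth corresponds to $q<q_S$.

Let $S(t)$ be the heat semigroup and $\|\phi\|_{L^1_\ul}:=\sup_y\int_{B(y,1)}|\phi|\,dx$.
The closure of the bounded uniformly continuous functions in $L^1_\ul$ is denoted by $\mathcal L^1_\ul$.

\begin{definition}
A \emph{solution} on $(0,T)$ is a nonnegative function $u\in L^\infty((0,T),L^1_\ul)\cap L^\infty_{\rm loc}((0,T),L^\infty)$ such that
$u(t)=S(t)u_0+\int_0^tS(t-s)f(u(s))\,ds$.
It \emph{blows up at} $T<\infty$ if $\limsup_{t\to T}\|u(t)\|_\infty=\infty$.
Its \emph{threshold integral} and the weak version of it are
\[
I(t):=\big\|F(u(t))^{-N/2}\big\|_{L^1_\ul},\qquad
I_w(t):=\sup_{y\in\RN,\ \sigma>0}\sigma^{-N/2}\big|\{x\in B(y,1)\mid F(u(x,t))<\sigma\}\big|\le I(t).
\]
\end{definition}

The name comes from the following result.
Part (i) is due to Miyamoto--Suzuki \cite[Theorem A]{MS}, who removed an extra hypothesis from Fujishima--Ioku \cite{FI}.
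Part (ii) is in \cite{FI}.

\begin{proposition}\label{P1}
Let $f\in X_q$ with $q<1+N/2$.
\begin{enumerate}
\item If $u_0\ge0$ and $F(u_0)^{-N/2}\in\mathcal L^1_\ul$, then (\ref{P}) has a local in time solution for which $I(t)$ is bounded.
\item If $f\in C^2[0,\infty)$ is convex, $0<r<N/2$ and $q\le1+r$, then there is $u_0\ge0$ with $F(u_0)^{-r}\in L^1_\ul$ for which (\ref{P}) has no solution.
\end{enumerate}
\end{proposition}

The existence time in (i) is not controlled by $\|F(u_0)^{-N/2}\|_{L^1_\ul}$.
Hence the local theory leaves two questions open:
\begin{enumerate}
\item[(Q1)] Must $I(t)$ be unbounded when the solution blows up?
\item[(Q2)] Is the solution unique among those for which $I(t)$ is bounded?
\end{enumerate}
For $f(u)=u^p$ the function $F(u)^{-N/2}$ is a multiple of $u^{r_c}$, where $r_c=N(p-1)/2$.
Then (Q1) is the critical norm problem of Giga--Kohn \cite[Section 7]{GK} and Brezis--Cazenave \cite[Open problem 7]{BC}.
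Mizoguchi--Souplet \cite{MiS} solved it for type I blow-up.
Miura--Takahashi \cite{MT1,MT2} and Barker--Miura--Takahashi \cite{BMT} obtained the following.

\begin{proposition}\label{P2}
Let $p>p_S$, and let $u$ be a classical solution of $\partial_tu=\Delta u+|u|^{p-1}u$ with $u_0\in L^{r_c}(\RN)$ which blows up at $T$.
\begin{enumerate}
\item $\|u(t)\|_{r_c}\to\infty$ as $t\to T$.
\item Along a sequence $t\to T$, $\|u(t)\|_{r_c}$ exceeds a positive power of $\log\log\log\log\frac1{T-t}$.
\item If $\|u(t)\|_{L^{r_c,\infty}}\le M$ for all $t$, with $M$ large, then $\|u(t)\|_{r_c}^{r_c}\ge\exp(-\exp\exp M^C)\log\frac t{T-t}$ near $T$.
\end{enumerate}
\end{proposition}

The proofs use an $\e$-regularity theorem which rests on the exact scale invariance of the Giga--Kohn energy.
Blow-up for general $f$ has been studied for subcritical growth \cite{So}, for radial solutions \cite{FK} and for type I solutions \cite{FII}.
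To our knowledge, without such restrictions (Q1) has remained open beyond the pure power, even for $e^u$.

Our notion of supercritical growth is
\begin{equation}\label{S}
2N(q_+-1)<(N-2)(2q_--1),\qquad q_+<\infty.\tag{S}
\end{equation}
For $f\in X_q$ this means exactly $q<q_S$.
It also allows $f'F$ to oscillate.
The first theorem says that a solution with bounded $I_w$ has no peak sharper than the threshold singularity $F^{-1}(c|x|^2)$.

\begin{maintheorem}[Harnack inequality]\label{THA}
Assume (\ref{f}) and (\ref{S}).
There are $C,\kappa,\nu\ge1$, depending only on $N$ and $f$, with the following property.
Let $M\ge1$, and let $u$ be a solution such that $I_w(t)\le M$ for $0<t<T$.
Put $\theta(t):=\min\{t,1\}^\nu$.
Then, for all $x,y\in\RN$ and $0<t<T$,
\begin{gather}
\min\{F(u(y,t)),\theta(t)\}\le H\big(F(u(x,t))+|x-y|^2\big),\label{A1}\\
\frac1{F(u(x,t))}\le\frac{2H}{\theta(t)}\exp\big(CH^{N/2}I(t)\big).\label{A2}
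\end{gather}
Here $H=\exp(CM^\kappa)$.
If $q_->1$, then one can take $H=CM^\kappa$ and $\nu=1$.
\end{maintheorem}

The second theorem answers (Q1).

\begin{maintheorem}[Blow-up of the threshold integral]\label{THB}
Assume (\ref{f}), and let $u$ be a solution which blows up at $T$.
\begin{enumerate}
\item If $f\in X_q$ with $q\ne q_S$, or if (\ref{S}) holds, then $\limsup_{t\to T}I(t)=\infty$.
\item If (\ref{S}) holds, then there is $c=c(N,f)>0$ such that, for $t$ close to $T$,
\[
\sup_{T/2\le s\le t}I(s)\ge
\begin{cases}
c\,\big(\log\frac1{T-t}\big)^c&\text{if }q_->1,\\[2pt]
c\,\big(\log\log\frac1{T-t}\big)^c&\text{in general.}
\end{cases}
\]
\item If (\ref{S}) holds and $I_w\le M$ on $(T/2,T)$, with $M\ge1$, then $I(t)\ge cH^{-N/2}\log\frac1{T-t}$ for $t$ close to $T$, where $H$ is as in Theorem~\ref{THA}.
\end{enumerate}
\end{maintheorem}

\begin{remark}
\mbox{}
\begin{enumerate}
\item For nonnegative solutions with $f(u)=u^p$, Theorem~\ref{THB} replaces the four logarithms of Proposition~\ref{P2}~(ii) by one, and the triple exponential of Proposition~\ref{P2}~(iii) by a power.
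On the other hand, Proposition~\ref{P2} allows sign changes and gives a full limit. We obtain neither.
\item The exponential dependence on $I(t)$ in (\ref{A2}) is necessary.
For $f(u)=u^p$, $p>p_S$, the radial steady state with $u(0)=\alpha$ satisfies $u\le\min\{\alpha,C|x|^{-2/(p-1)}\}$; see \cite[Section 9]{QS}.
Hence $I_w\le C$ and $I\le C\log\alpha$ for large $\alpha$.
\item The case $q>q_S$ of Theorem~\ref{THB}~(i) is a short consequence of known Liouville theorems.
The new part is the supercritical one.
\end{enumerate}
\end{remark}

The third theorem answers (Q2) for supercritical growth.

\begin{maintheorem}[Uniqueness]\label{THC}
Let $f\in X_q$, $1\le q<q_S$, be locally Lipschitz on $[0,\infty)$.
Let $u_0\ge0$ and $F(u_0)^{-N/2}\in\mathcal L^1_\ul$.
Then (\ref{P}) has at most one solution on $(0,T)$ with $\sup_{0<t<T}I_w(t)<\infty$.
\end{maintheorem}

This fails for subcritical growth.
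If $f(u)=u^p$ and $1+2/N<p<p_S$, then the positive self-similar solution of Haraux--Weissler \cite{HW} has $u_0=0$ and constant $L^{r_c}$ norm.
Finally, the value $q_S$ cannot be admitted in Theorem~\ref{THB}.

\begin{maintheorem}[The case $q=q_S$]\label{THD}
Let $f(u)=u^{p_S}\big(1-1/\log(e+u)\big)$, which belongs to $X_{q_S}$.
There is a nonnegative $u_0\in C_0^\infty(\RN)$ whose classical solution blows up at some $T<\infty$ and satisfies
\[
\sup_{0<t<T}\int_\RN\big(|\nabla u|^2+F(u)^{-N/2}\big)dx<\infty.
\]
\end{maintheorem}

For the pure power $p_S$, examples of this kind are known in low dimensions when sign changes are allowed \cite{Sc,DMW}.
Positive solutions blow up at the type I rate if $N\ge7$ \cite{WW}.

We now describe the proof of Theorem~\ref{THA}, which uses no limit equation.
We call a point and a scale \emph{active} if the Gaussian average of $u$ there exceeds a level determined by the ODE $u'=f(u)$.
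The main step, Proposition~\ref{key}, shows that near each active pair there is another one at a larger scale.
If there were none, a truncation argument in the spirit of Hedberg \cite{He} would show that the averages of $f(u)$ decay across scales with the exponent $N/2$.
We then use the Giga--Kohn functional \cite{GK} with a fixed exponent $\beta$, which need not match any scaling of $f$, and we center it at a level taken from the solution itself.
It forbids decay with any exponent larger than $2\beta+1$, and (\ref{S}) allows $2\beta+1<N/2$.
The general scheme of propagating concentration backward and summing over scales comes from Tao \cite{T}, Barker--Prange \cite{BP} and \cite{BMT}.
Here the positivity of $f$ takes the place of their Carleman inequalities.

Section~2 contains examples and basic lemmas.
Section~3 proves the propagation of active pairs.
Theorems~\ref{THA} and \ref{THB} are proved in Section~4, Theorem~\ref{THC} in Section~5 and Theorem~\ref{THD} in Section~6.
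Section~7 lists open problems.

\section{Examples and preliminaries}
\subsection{Example 1. Exponential growth}
For $f(u)=e^u$ we have $F(u)=e^{-u}$ and $q=1$.
Thus $\|e^{Nu(t)/2}\|_{L^1_\ul}$ is unbounded along every blow-up solution, in every dimension $N\ge3$.
The functions $\exp(u^p)$, $p>0$, and the iterated exponentials also belong to $X_1$; see \cite[Section 2]{MS}.

\subsection{Example 2. Powers with a logarithmic factor}
Let $f(u)=u^p[\log(e+u)]^b$, $p>1$, $b\ge0$.
Then $q=p/(p-1)$, and $F(u)^{-N/2}$ is comparable to $u^{r_c}[\log(e+u)]^{Nb/2}$.
Theorem~\ref{THB}~(i) applies whenever $p\ne p_S$.

\subsection{Example 3. Oscillating growth}
For small $\e>0$, the functions $\exp(u+\e\sin u)$ and $u^p(1+\e\sin\log(1+u))$, $p>p_S$, satisfy (\ref{S}).
Indeed, $q_\pm$ differ by $O(\e)$ from their values at $\e=0$.

\subsection{Preliminaries}
Until the end of Section~5 we assume (\ref{S}), except in the proof of Theorem~\ref{THB} for $q>q_S$.
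Constants $C,c>0$ depend only on $N$ and $f$.
Fix $q_1<q_-$, $q_2>q_+$ and $\beta>0$ such that $q_1>1/2$ and
\begin{equation}\label{beta}
\frac{q_2-1}{2q_1-1}<\frac\beta{2\beta+1}<\frac{N-2}{2N}.
\end{equation}
If $q_->1$, we take $q_1>1$.
Then $q_2>1$, $2q_2-1<N/2$ and $2\beta+1<N/2$.
Put
\[
\gamma:=\min\{q_1,3/4\},\qquad\delta:=2\gamma-1\in(0,1/2],\qquad
\nu:=\begin{cases}1&\text{if }q_1>1,\\1/\delta&\text{otherwise.}\end{cases}
\]
Fix $\tau_*<\min\{1,F(0)\}$ such that $q_1\le f'F\le q_2$ wherever $F\le\tau_*$.
For $0<\tau\le\tau_*$ let
\[
U(\tau):=F^{-1}(\tau),\qquad k(\tau):=f(U(\tau))=-U'(\tau),\qquad a(\tau):=\tau k(\tau).
\]
Since $-\tau k'/k=(f'F)(U)$, we have, for $0<\sigma\le\tau\le\tau_*$,
\begin{equation}\label{k}
\Big(\frac\tau\sigma\Big)^{q_1}\le\frac{k(\sigma)}{k(\tau)}\le\Big(\frac\tau\sigma\Big)^{q_2},\qquad
U(\sigma)-U(\tau)\le C\Big(\frac\tau\sigma\Big)^{q_2-1}a(\tau),\qquad
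U(\tau/2)-U(\tau)\ge ca(\tau).
\end{equation}
These inequalities will often be used without mention.
They give $a(\tau)\le CU(\tau)$ for $\tau\le\tau_*/2$.
Integrating $k$ over $(\tau,\tau_*)$, we get $U(\tau)\le C\tau^{\gamma-1}a(\tau)$, and $U(\tau)\le Ca(\tau)$ if $q_1>1$.
Moreover, $a(s)k(s)\ge(\tau/s)^\delta a(\tau)^2/\tau$ for $s\le\tau$.
Therefore
\begin{equation}\label{top}
\frac{U(\tau)^2}\tau\le C\Big(\frac s{\tau^\nu}\Big)^\delta a(s)k(s)\qquad\text{for }s\le\tau\le\tau_*.
\end{equation}

For $\ell,u\ge0$ we define
\[
G_\ell(u):=\int_\ell^uf(v)\,dv,\qquad\Pi_\ell(u):=\beta(u-\ell)f(u)-(2\beta+1)G_\ell(u).
\]

\begin{lemma}\label{poh}
There is $\Lambda\ge2$ such that, if $0<\sigma\le\tau_*/\Lambda$ and $0\le\ell\le U(\Lambda\sigma)$, then
\[
\Pi_\ell(u)\ge c(u-\ell)_+f(u)-C(U(\sigma)-\ell)k(\sigma)\qquad\text{for all }u\ge0.
\]
\end{lemma}
\begin{proof}
If $u\le\ell$, then $\Pi_\ell(u)\ge0$, since $f$ is nondecreasing.
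If $\ell\le u\le U(\sigma)$, then $G_\ell(u)\le(U(\sigma)-\ell)k(\sigma)$.
It remains to consider $u=U(\tau)$ with $\tau<\sigma$.
By (\ref{k}),
\[
G_\ell(u)-G_\ell(U(\Lambda\sigma))=\int_\tau^{\Lambda\sigma}k^2\le\frac{a(\tau)f(u)}{2q_1-1},\qquad
u-\ell\ge\int_\tau^{\Lambda\tau}k\ge\frac{1-\Lambda^{1-q_2}}{q_2-1}a(\tau).
\]
Also $G_\ell(U(\Lambda\sigma))\le(U(\sigma)-\ell)k(\sigma)$.
The claim follows from (\ref{beta}) when $\Lambda$ is large.
\end{proof}

Let $u$ be a solution.
On compact time intervals $u$ and $\nabla u$ are bounded and continuous, and $\partial_tu$ and $\nabla^2u$ are uniformly locally square integrable.
This justifies the computations below.
For $z=(x,t)$ and $0<\tau<t$ we write
\[
\av g_{z,\tau}:=S(\tau)[g(\cdot,t-\tau)](x),\qquad m_z(\tau):=\av u_{z,\tau},\qquad\mu_z(\tau):=\av{f(u)}_{z,\tau},
\]
and we drop subscripts when no confusion can arise.
With $m_z(0):=u(z)$ and $m_z(t):=S(t)u_0(x)$, the integral equation and the semigroup property give
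\begin{equation}\label{m}
m_z(\sigma)-m_z(\tau)=\int_\sigma^\tau\mu_z\quad(0\le\sigma\le\tau\le t),\qquad
\av{u-m_\bullet(r)}_{z,\tau}=\int_\tau^{\tau+r}\mu_z\quad(\tau+r<t).
\end{equation}
Here $m_\bullet(r)$ is the function $z'\mapsto m_{z'}(r)$.
Note that $u-m_\bullet(r)\ge0$.

\begin{lemma}\label{ident}
Fix $z$, and let $V(\tau):=\av{(u-m(\tau))^2}_\tau$ and $b(\tau):=\av{(u-m(\tau))_+f(u)}_\tau$.
Then
\begin{equation}\label{var}
\frac d{d\tau}\av{u^2}=2\av{|\nabla u|^2-uf(u)},\qquad V'\ge2\av{|\nabla u|^2}-2b\ge\frac V\tau-2b.
\end{equation}
Moreover, for every $\ell\ge0$,
\begin{equation}\label{mono}
\int_0^\tau r^{2\beta}\av{\Pi_\ell(u)}_r\,dr\le E(\tau):=\tau^{2\beta}\Big\langle\frac\tau2|\nabla u|^2-\tau G_\ell(u)+\frac\beta2(u-\ell)^2\Big\rangle_\tau.
\end{equation}
\end{lemma}
\begin{proof}
The identity in (\ref{var}) follows from $\frac d{d\tau}\av g=\av{(\Delta-\partial_t)g}$.
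It gives $V'=2\av{|\nabla u|^2}-2\av{(u-m)f(u)}$.
The last inequality in (\ref{var}) is the Gaussian Poincar\'e inequality $V\le2\tau\av{|\nabla u|^2}$.

Let $y$ be the integration variable, $v:=u-\ell$ and $Z:=\partial_tu-(y-x)\cdot\nabla u/(2\tau)$.
Substituting $y=x+\sqrt\tau\xi$ and integrating by parts, we obtain
\[
\frac d{d\tau}\Big\langle\frac\tau2|\nabla u|^2-\tau G_\ell\Big\rangle=\tau\av{Z^2}-\av{G_\ell},\qquad
\frac d{d\tau}\av{v^2}=-2\av{vZ},\qquad
\av{|\nabla u|^2}=\av{vf(u)-vZ}.
\]
Hence $E'=\tau^{2\beta+1}\av{(Z-\beta v/\tau)^2}+\tau^{2\beta}\av{\Pi_\ell(u)}$.
Since $\beta>0$, we have $E(+0)=0$, and (\ref{mono}) follows.
\end{proof}

From now on we assume $I_w\le M$ on $(0,T)$, where $M\ge1$.

\begin{lemma}\label{tail}
Let $0<\sigma\le\tau_*$, $0<\tau\le2$, $i\in\{0,1,2\}$, $j\in\{0,1\}$ and $i+j\le2$.
At every time,
\begin{equation}\label{t1}
\big\|S(\tau)\big[(u-U(\sigma))^if(u)^j\chi_{\{u>U(\sigma)\}}\big]\big\|_\infty\le CM\Big(\frac\sigma\tau\Big)^{N/2}a(\sigma)^ik(\sigma)^j.
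\end{equation}
Consequently, for $0<\tau\le\tau_*$ and $R\ge0$,
\begin{equation}\label{t2}
\|S(2\tau)f(u)\|_\infty\le CMk(\tau),\qquad
S(\tau)\big[f(u)\chi_{\RN\setminus B(x,R)}\big](x)\le CMe^{-R^2/8\tau}k(\tau).
\end{equation}
In particular, $\mu_z(\tau)\le CMk(\tau)$.
\end{lemma}
\begin{proof}
For $l=0,1,\dots$, the set $\{U(2^{-l}\sigma)<u\le U(2^{-l-1}\sigma)\}$ has measure at most $M(2^{-l}\sigma)^{N/2}$ in each unit ball.
On it the function in (\ref{t1}) is at most $C2^{l(2q_2-1)}a(\sigma)^ik(\sigma)^j$.
We sum over $l$, using $2q_2-1<N/2$ and $\|S(\tau)g\|_\infty\le C\tau^{-N/2}\|g\|_{L^1_\ul}$.
For (\ref{t2}), split $f(u)$ at the level $U(\tau)$, and note that outside $B(x,R)$ the kernel of $S(\tau)$ is at most $Ce^{-R^2/8\tau}$ times that of $S(2\tau)$.
\end{proof}

\section{Propagation of active pairs}
Let $P\ge C_0M$.
The constant $C_0=C_0(N,f)$ is large, and it is chosen after all exponents of $P$ have been fixed.
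The constants $C,c$ do not depend on $P$, $M$ or $C_0$.

\begin{definition}
A pair $(z,s)$, with $z=(x,t)$, $0<s<t$ and $Ps\le\tau_*$, is \emph{active} if $m_z(s)>U(Ps)$.
\end{definition}

\begin{lemma}\label{mass}
Let $(z,s)$ be active, $P^2s<t$, $2P^4s\le\tau_*$ and $0\le\ell\le U(2P^4s)$.
Then
\[
\int_s^{P^2s}\mu_z\ge cP^{-N}a(s),\qquad
\int_s^{P^2s}\av{(u-\ell)_+f(u)}_{z,\tau}\,d\tau\ge cP^{-2N}a(s)^2.
\]
\end{lemma}
\begin{proof}
By (\ref{t1}), $m_z(P^2s)\le U(4Ps)+CMP^{-N/2}a(4Ps)\le U(2Ps)$.
Hence $\int_s^{P^2s}\mu_z\ge U(Ps)-U(2Ps)\ge ca(Ps)$.
Next,
\[
f(u)\le k(P^4s)+\frac{(u-\ell)_+f(u)}{U(P^4s)-\ell},\qquad U(P^4s)-\ell\ge ca(P^4s),\qquad P^2s\,k(P^4s)\le P^{-1/2}a(Ps).
\]
Thus the second integral is at least $ca(Ps)a(P^4s)$.
Both claims follow from (\ref{k}) and $q_2-1<N/4$.
\end{proof}

A large value of $u$ produces an active pair, by a doubling argument as in \cite{PQS}.

\begin{lemma}\label{start}
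Let $z=(x,t)$ and $\varrho:=F(u(z))\le\min\{\tau_*/2,Pt/8\}$.
Then there is an active pair $((x',t'),s')$ with $s'\le2\varrho/P$, $0\le t-t'\le3\varrho/P$ and $|x-x'|^2\le\varrho$.
\end{lemma}
\begin{proof}
Put $s:=2\varrho/P$.
If $(z,s)$ is not active, then $\int_0^s\mu_z\ge U(\varrho)-U(2\varrho)\ge ca(\varrho)$.
Suppose also that $u\le U(\varrho/4)$ in $B(x,\sqrt\varrho/2)\times[t-s,t]$.
By (\ref{t2}), for $\tau\le s$,
\[
\mu_z(\tau)\le k(\varrho/4)+CMe^{-\varrho/32\tau}(\varrho/\tau)^{q_2}k(\varrho)\le C(1+M/P)k(\varrho).
\]
Then $\int_0^s\mu_z\le Ca(\varrho)/P$, a contradiction.
Hence either $(z,s)$ is active, or this cylinder contains a point where $F(u)<\varrho/4$.
In the second case we repeat the argument at that point.
The total displacement is at most $\sqrt\varrho$ in space and $3\varrho/P$ in time.
The process stops, because $u$ is bounded on $\RN\times[t/2,t]$.
\end{proof}

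The main result of this section is the following.

\begin{proposition}\label{key}
There is an integer $n=n(N,f)\ge10$ with the following property.
If $(z,s)$ is active, $z=(x,t)$ and $s\le P^{-n}\theta(t)$, then there is an active pair $((x',t'),s')$ such that
\begin{equation}\label{near}
Ps\le s'\le P^{n-5}s,\qquad0\le t-t'\le P^{n-5}s,\qquad|x-x'|^2\le8n(t-t')\log P.
\end{equation}
\end{proposition}
\begin{proof}
Choose integers $n_1\ge2$ and $n$ with $n_1(N/2-2\beta-1)\ge4N+3$ and $n-5\ge2Nn_1/\delta$.
Put
\[
\lambda_1:=P^{n_1},\quad\lambda_2:=\lambda_1^N,\quad\lambda_3:=P^{n-5},\quad\tau_i:=\lambda_is\ \ (i=1,2,3),\quad\tau_0:=\tfrac12\min\{t,\tau_*\},\quad K:=P^{N+1}.
\]
Then $\lambda_3^{-\gamma}\le\lambda_3^{-\delta}\le\lambda_1^{-2N}$ and $P\tau_3\le\tau_0$.
We write $\lambda:=\tau/s$, and all averages without a subscript are centered at $z$.
Suppose that no pair satisfying (\ref{near}) is active.

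\emph{Step 1. Decay of $\mu$.}
We claim that
\begin{equation}\label{mu}
\mu(\tau)\le CKk(s)\,\omega(\lambda)\quad\text{for }s\le\tau\le\tau_0,\qquad\text{where }\ \omega(\lambda):=\lambda^{-N/2}+(\lambda+\lambda_3)^{-\gamma}.
\end{equation}
For $\tau\ge\tau_3$ this follows from $\mu(\tau)\le CMk(\tau)$.
Let $s\le\tau\le\tau_3$.
Put $\sigma_j:=2^jP^2s$, and let $J$ be the first index with $\sigma_J\ge\tau_3$.
We split the integral $\mu(\tau)$, with variable $y$, into four parts.
\begin{itemize}
\item The set $|y-x|^2>8\tau\log\lambda_3$ contributes at most $CM\lambda_3^{-1}k(s)$, by (\ref{t2}).
\item The set $u>U(\sigma_0)$ contributes at most $CMP^N\lambda^{-N/2}k(s)$, by (\ref{t1}).
\item The set $u\le U(\sigma_J)$ contributes at most $k(\tau_3)\le\lambda_3^{-\gamma}k(s)$.
\item At a remaining point $z'=(y,t-\tau)$ we have $U(2\sigma_j)<u(z')\le U(\sigma_j)$ for some $j<J$.
With $r_j:=4\sigma_j/P$, the pair $(z',r_j)$ satisfies (\ref{near}), and so it is not active.
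Thus $u(z')-m_{z'}(r_j)\ge U(2\sigma_j)-U(4\sigma_j)\ge ca(\sigma_j)$, and hence
\[
f(u(z'))\le k(\sigma_j)\le C\sigma_j^{-1}\big(u(z')-m_{z'}(r_j)\big).
\]
\end{itemize}
Let $\mu^*(\tau):=\sup_{[\tau,\tau_0]}\mu$.
Since $u-m_\bullet(r_j)\ge0$ everywhere, (\ref{m}) bounds the last part by
\[
C\sum_{j<J}\sigma_j^{-1}\int_\tau^{\tau+r_j}\mu\le\frac{CJ}P\mu^*(\tau)\le\frac12\mu^*(\tau).
\]
Here we used $J\le Cn\log P$.
Therefore $\mu\le\frac12\mu^*+CKk(s)\omega$ on $[s,\tau_0]$.
As $\omega$ is decreasing, the same bound holds for $\mu^*$, and (\ref{mu}) follows.

\emph{Step 2. Decay of the oscillation.}
Since $(z,s)$ is active, $U(s)-m(s)\le U(s)-U(Ps)\le Pa(s)$.
Integrating (\ref{mu}), we get
\begin{equation}\label{depth}
U(s)-m(\tau)\le CKa(s)\big(1+\lambda(\lambda+\lambda_3)^{-\gamma}\big)\quad\text{for }s\le\tau\le\tau_0.
\end{equation}
By (\ref{mu}), (\ref{depth}) and (\ref{t1}),
\[
b(\tau)\le(U(s)-m(\tau))_+\mu(\tau)+\av{(u-U(s))_+f(u)}_\tau\le CK^2a(s)k(s)\big(\lambda^{-N/2}+(\lambda+\lambda_3)^{-\delta}\big).
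\]
By (\ref{t1}) and (\ref{top}),
\[
V(\tau_0)/\tau_0\le CMU(\tau_0)^2/\tau_0\le CM\lambda_3^{-\delta}a(s)k(s).
\]
From (\ref{var}) we have $V(\tau)/\tau\le V(\tau_0)/\tau_0+2\int_\tau^{\tau_0}b(r)\,dr/r$.
Since $\lambda_3^{-\delta}\log\lambda_3\le C\lambda_1^{-N/2}$, it follows that
\begin{equation}\label{small}
b(\tau)+\frac{V(\tau)}\tau\le C\e\quad\text{for }\tau_1\le\tau\le\tau_0,\qquad\text{where }\ \e:=K^2\lambda_1^{-N/2}a(s)k(s).
\end{equation}
Integrating $2\av{|\nabla u|^2}\le V'+2b$ over $[\tau_1,2\tau_1]$, we find $\bar\tau$ in this interval with $\av{|\nabla u|^2}_{\bar\tau}\le C\e$.

\emph{Step 3. The energy.}
Take $\ell:=m(\tau_2)$.
The pair $(z,\tau_2)$ is not active, so $\ell\le U(P\tau_2)$.
Let $\bar m:=m(\bar\tau)$.
By (\ref{mu}),
\[
0\le\bar m-\ell\le CKa(s)\big(\lambda_1^{1-N/2}+\lambda_2\lambda_3^{-\gamma}\big)\le CKa(s)\lambda_1^{1-N/2}.
\]
Hence $\av{(u-\ell)^2}_{\bar\tau}=V(\bar\tau)+(\bar m-\ell)^2\le C\tau_1\e$.
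Moreover,
\[
-\av{G_\ell(u)}_{\bar\tau}\le f(\bar m)\av{(\bar m-u)_+}_{\bar\tau}=f(\bar m)\av{(u-\bar m)_+}_{\bar\tau}\le b(\bar\tau)\le C\e.
\]
Thus $E(\bar\tau)\le C\tau_1^{2\beta+1}\e$.
We apply Lemma~\ref{poh} with $\sigma=\tau_2$.
By (\ref{depth}) and $\gamma>1/2$, its error term satisfies
\[
(U(\tau_2)-\ell)k(\tau_2)\le CKa(s)k(s)\lambda_2^{-\gamma}\le C\e.
\]
Now (\ref{mono}) yields
\[
\int_s^{P^2s}\av{(u-\ell)_+f(u)}_\tau\,d\tau\le Cs^{-2\beta}\tau_1^{2\beta+1}\e=CK^2\lambda_1^{2\beta+1-N/2}a(s)^2\le CP^{-2N-1}a(s)^2.
\]
This contradicts Lemma~\ref{mass} when $C_0$ is large.
\end{proof}

\section{Harnack inequality and blow-up of the threshold integral}
\begin{proof}[\bf Proof of Theorem~\ref{THA}]
Let $P:=C_0M$.
Fix $x,y,t$, and put
\[
\zeta:=(y,t),\qquad\varrho:=F(u(x,t))+|x-y|^2,\qquad\tau^\sharp:=P^{-3n}\theta(t).
\]
For (\ref{A1}) it suffices to bound $\min\{F(u(\zeta)),\tau^\sharp\}/\varrho$.
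We may assume $\varrho\le\tau^\sharp$.

\emph{Step 1. An active pair at each scale.}
Let $\varrho\le\tau\le\tau^\sharp$.
Lemma~\ref{start} at $(x,t)$ gives an active pair $((x_0,t_0),s_0)$ with $s_0<\varrho$, $0\le t-t_0\le\varrho$ and $|x_0-y|\le2\sqrt\varrho$.
We apply Proposition~\ref{key} repeatedly to obtain active pairs $((x_j,t_j),s_j)$, and we stop at the first index $i$ with $s_i\ge\tau$.
The scales grow at least by the factor $P$.
Hence $t-t_j\le P^n\tau\le t/2$ for all $j\le i$, and the proposition is applicable at each step.

Write $z'=(x',t'):=(x_i,t_i)$, $s:=s_i$ and $h:=t-t'$.
The lags $h_j:=t_j-t_{j+1}$ satisfy $h_j\le h$ and $h_j\le P^{n+j-i}s$.
We use the first bound for the last $n$ lags and the second for the others.
This gives $\sum_j\sqrt{h_j}\le n\sqrt h+2\sqrt s$.
Therefore
\begin{equation}\label{chain}
\tau\le s\le P^n\tau,\qquad h\le P^n\tau,\qquad|x'-y|^2\le C(s+h)\log P.
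\end{equation}

\emph{Step 2. Transfer to $\zeta$.}
We show that there is $D=P^C$ such that, for $\varrho\le\tau\le\tau^\sharp$,
\begin{equation}\label{two}
m_\zeta(\tau)-m_\zeta(P^{2n}\tau)\ge\frac{a(\tau)}D,\qquad m_\zeta(\tau)\ge U(\tau)-Da(\tau).
\end{equation}
The parallelogram law and the Cauchy--Schwarz inequality give, for $g\ge0$ and $r>0$,
\[
\big(S(r)g(x')\big)^2\le e^{|x'-y|^2/2r}\,S(r)g(y)\,S(r)g(2x'-y).
\]
Let $s\le r\le P^2s$ and $g:=f(u(t'-r))$.
Then $\mu_{z'}(r)\le(1+h/r)^{N/2}S(r+h)g(x')$ and $\mu_\zeta(r+h)=S(r+h)g(y)$.
Using the above inequality at time $r+h$, together with (\ref{chain}) and (\ref{t2}), we get
\[
\mu_{z'}(r)^2\le P^Ck(\tau)\mu_\zeta(r+h).
\]
By Lemma~\ref{mass} and the Cauchy--Schwarz inequality,
\[
P^{-C}a(\tau)^2\le P^2s\int_s^{P^2s}\mu_{z'}^2\le P^Ca(\tau)\int_\tau^{P^{2n}\tau}\mu_\zeta.
\]
This is the first inequality in (\ref{two}).

Next, let $\tau_0:=\frac14\min\{t,\tau_*\}$ and
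\[
\phi:=S(s)u(t'-s)=S(\tau_0)u(t'-\tau_0)+\int_s^{\tau_0}S(r)f(u(t'-r))\,dr.
\]
We have $|\nabla S(r)g|\le Cr^{-1/2}S(2r)g$ for $g\ge0$.
By Lemma~\ref{tail}, (\ref{top}) and $q_1>1/2$,
\[
\|\nabla\phi\|_\infty\le CM\Big(\tau_0^{-1/2}U(\tau_0)+\int_s^{\tau_0}r^{-1/2}k(r)\,dr\Big)\le CMs^{-1/2}a(s).
\]
Since $\phi(x')>U(Ps)\ge U(\tau)-Ps\,k(\tau)$, we obtain from (\ref{chain})
\[
m_\zeta(\tau)\ge m_\zeta(s+h)=S(h)\phi(y)\ge\phi(x')-C\big(|x'-y|+\sqrt h\big)\|\nabla\phi\|_\infty\ge U(\tau)-P^Ca(\tau).
\]
Thus (\ref{two}) holds.

\emph{Step 3. Proof of (\ref{A1}).}
Let $\sigma:=\min\{F(u(\zeta)),\tau^\sharp\}$.
We may assume $\sigma\ge P^{2n}\varrho$.
Note that $m_\zeta\le u(\zeta)\le U(\sigma)$.

If $q_1>1$, then the first inequality in (\ref{two}) gives
\[
a(\varrho)/D\le U(\sigma)\le Ca(\sigma)\le C(\varrho/\sigma)^{q_1-1}a(\varrho).
\]
Hence $\sigma\le P^C\varrho$.

In general, let $Y(\tau):=U(\tau)-U(\sigma)$.
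By the second inequality in (\ref{two}), $Y\le Da=-D\tau Y'$ on $[\varrho,\sigma]$.
So $\tau^{1/D}Y$ is nonincreasing there, and
\[
Da(\varrho)\ge Y(\varrho)\ge(\sigma/2\varrho)^{1/D}Y(\sigma/2)\ge c(\sigma/2\varrho)^{1/D}a(\sigma).
\]
On the other hand, (\ref{two}) gives $a(\varrho)/D\le m_\zeta(\varrho)-m_\zeta(\sigma)\le U(\sigma)-m_\zeta(\sigma)\le Da(\sigma)$.
Hence $\sigma\le2(CD^3)^D\varrho$.
This proves (\ref{A1}), with the stated values of $H$.

\emph{Step 4. Proof of (\ref{A2}).}
If $F(u(x,t))\le|x-y|^2<\theta(t)/2H$, then (\ref{A1}) gives $F(u(y,t))\le2H|x-y|^2$.
Integrating over this annulus, which lies in $B(x,1)$, we obtain
\[
I(t)\ge cH^{-N/2}\log\frac{\theta(t)}{2HF(u(x,t))}.
\]
If the annulus is empty, this inequality is trivial.
It is equivalent to (\ref{A2}).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{THB}]
Assume (\ref{S}).
Comparison with the ODE gives $F(\|u(t)\|_\infty)\le T-t$.
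We apply (\ref{A2}) with initial time $T/2$.
If $I_w\le M$ on $(T/2,t]$ and $t\ge3T/4$, then
\[
\log\frac1{T-t}\le\log\frac{2H}{\theta(T/4)}+CH^{N/2}I(t).
\]
This gives (iii).
Taking $M=1+\sup_{[T/2,t]}I$, we get (ii).
Hence (i) holds under (\ref{S}), and in particular for $q<q_S$.

Let $f\in X_q$ with $q>q_S$, and let $p:=q/(q-1)\in(1,p_S)$.
Since $(fF)'\to q-1$, we have $f(b)F(b)/b\to q-1$ and $bf'(b)/f(b)\to p$ as $b\to\infty$.
Hence $f(bv)/f(b)\to v^p$, uniformly for $0\le v\le2$.
Choose $t_j\to T$ and $x_j$ such that $b_j:=u(x_j,t_j)\ge\frac12\sup_{[T/2,t_j]}\|u\|_\infty$ and $b_j\to\infty$.
Let $\sigma_j:=b_j/f(b_j)$, which tends to $0$.
By parabolic estimates, a subsequence of
\[
v_j(y,s):=b_j^{-1}u(x_j+\sqrt{\sigma_j}\,y,\ t_j+\sigma_js)
\]
converges locally uniformly in $\RN\times(-\infty,0]$ to a classical solution $v\ge0$ of $\partial_sv=\Delta v+v^p$ with $v(0,0)=1$.
For $1<p<p_S$, every nonnegative classical solution of this equation in $\RN\times(-\infty,0)$ is independent of the space variable.
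This is a consequence of the theorems of Quittner and Merle--Zaag \cite{MZ}; see \cite[Section 1.2]{Q}.
Thus $v(\cdot,0)\equiv1$.
For each $R$ and large $j$ we then have $F(u(t_j))\le F(b_j/2)\le C\sigma_j$ in $B(x_j,R\sqrt{\sigma_j})$, and so $I(t_j)\ge cR^N$.
Since $R$ is arbitrary, (i) follows.
\end{proof}

\section{Uniqueness}
\begin{lemma}\label{init}
Under the assumptions of Theorem~\ref{THC}, let $u$ be a solution with $I_w\le M$, and fix $P\ge C_0M$.
If $t$ is small enough, then there is no active pair $((x,t),s)$ with $s\le t/2$.
\end{lemma}
\begin{proof}
Approximating $F(u_0)^{-N/2}$ by bounded functions, we see that $\|S(t)F(u_0)^{-N/2}\|_\infty=o(t^{-N/2})$.
Hence the proof of (\ref{t1}) applies to $u_0$, with $\tau=t$ and with $M$ replaced by $o(1)$.
It follows that, for each $A\ge1$,
\begin{equation}\label{data}
m_z(t)=S(t)u_0(x)\le U(2At)+o(1)a(2At)\le U(At)\quad\text{for all $x$ and all small $t$.}
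\end{equation}

\emph{The case $q>1$.}
Here $\nu=1$ and $ca\le U\le Ca$ near $0$.
Suppose that active pairs with $s\le t/2$ exist at arbitrarily small times.
Applying Proposition~\ref{key} repeatedly, we find such pairs with $P^{-n}t\le s\le t/2$.
By (\ref{data}), $m_z(t)=o(a(t))$, while $m_z(s)>U(Pt)$.
Hence
\begin{equation}\label{lower}
\int_s^t\mu_z\ge c_Pa(t)
\end{equation}
for some $c_P>0$ independent of $t$.

Fix $\e\in(0,1/4)$.
Below, $o(1)$ refers to $t\to0$, and $\eta(\e)$ denotes quantities which are independent of $t$ and tend to $0$ with $\e$.
Let $(1-\e)t\le\tau<t$ and $0<\lambda<1$.
Splitting at the level $U(\lambda t)$ and using (\ref{t1}), we have
\[
\av{u^2}_\tau+t\av{uf(u)}_\tau\le C\lambda^{-q_2}a(t)m_z(\tau)+CM\lambda^{N/2-2q_2+1}a(t)^2.
\]
Since $m_z(\tau)\le m_z(t)+CM(t-\tau)k(t)$ and $\lambda$ is arbitrary, this gives
\[
t\av{uf(u)}_\tau\le(o(1)+\eta(\e))a(t)^2,\qquad\limsup_{\tau\to t}\av{u^2}_\tau=o(1)a(t)^2.
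\]
Integrating the identity in (\ref{var}), we obtain
\[
\av{u^2}_\tau+2\int_\tau^t\av{|\nabla u|^2}_r\,dr\le(o(1)+\e\eta(\e))a(t)^2.
\]
Thus, with $\ell=0$, there is $\bar\tau\in[(1-\e)t,t)$ such that $E(\bar\tau)\le(o(1)+\eta(\e))t^{2\beta}a(t)^2$.
We use Lemma~\ref{poh} with $\sigma=t/\e$, for which $U(\sigma)k(\sigma)\le C\e^{2q_1-1}a(t)k(t)$.
Since $s\ge P^{-n}t$, (\ref{mono}) yields
\[
\int_s^{\bar\tau}\av{uf(u)}_r\,dr\le(o(1)+\eta(\e))a(t)^2.
\]
Now $f(u)\le k(At)+uf(u)/U(At)$ for every $A\ge1$.
Therefore
\[
\int_s^t\mu_z\le\big(CM\e+A^{-q_1}+CA^{q_2-1}(o(1)+\eta(\e))\big)a(t).
\]
Choosing first $A$ large, then $\e$ small and then $t$ small, we contradict (\ref{lower}).

\emph{The case $q=1$.}
Now $\tau a'(\tau)/a(\tau)\to0$, so $U(\lambda\tau)-U(\lambda'\tau)=(\log(\lambda'/\lambda)+o(1))a(\tau)$ as $\tau\to0$, for fixed $\lambda,\lambda'>0$.
We show that there are $A\ge P$ and $t_1>0$ such that
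\begin{equation}\label{low}
m_z(s)\le U(As)\quad\text{whenever }0<s\le t\le t_1.
\end{equation}
If $s\ge t/8$, then $m_z(s)\le m_z(t)+CMa(t)$.
In this case (\ref{low}) follows, for small $t_1$, from (\ref{data}) with $A$ replaced by $Ae^{CM+1}$.

We proceed by induction on the dyadic size of $t_1/s$.
Let $s<t/8$, and assume (\ref{low}) at the scale $2s$.
Let $2\le B<A/2$ and $s\le\tau\le2s$.
By (\ref{m}) and Chebyshev's inequality, for small $t_1$,
\[
\av{\chi_{\{u>U(Bs)\}}}_\tau\le\frac{\av{u-m_\bullet(2s)}_\tau}{U(Bs)-U(2As)}\le\frac{CM}{\log(A/B)}.
\]
Splitting at the levels $U(Bs)$ and $U(s/B)$ and using (\ref{t1}), we get
\[
\mu_z(\tau)\le\Big(B^{-1/2}+\frac{CMB^{q_2}}{\log(A/B)}+CMB^{q_2-N/2}\Big)k(s)\le\frac12k(s),
\]
if first $B$ and then $A$ are chosen large.
Since $1/2<\log2$, it follows that $m_z(s)\le U(2As)+a(s)/2\le U(As)$.
The time $t_1$ depends on $A$ and $B$, but not on the step of the induction.
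This proves (\ref{low}), and hence the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{THC}]
Let $u$ be a solution with $I_w\le M$.
Suppose that $F(u(x,t))\le C_1t$ at points with arbitrarily small $t$.
Take $P\ge\max\{C_0M,8C_1\}$.
Then Lemma~\ref{start} produces active pairs which are excluded by Lemma~\ref{init}.
Hence $t/F(\|u(t)\|_\infty)\to0$ as $t\to0$.
Since $f'\le q_2/F$ for large arguments, the Lipschitz constant of $f$ on $[0,\|u(t)\|_\infty]$ is $o(1/t)$.

Let $u_1,u_2$ be two such solutions, and let $d(t):=\|u_1(t)-u_2(t)\|_{L^1_\ul}$.
By (\ref{t1}), $f(u_i(t))$ is bounded in $L^1_\ul$, and so $d(t)\le CMt$.
For small $t$ we also have $d(t)\le\int_0^td(s)\,ds/2s$.
Thus $\sup d(t)/t\le\frac12\sup d(t)/t$ near $t=0$, which gives $d=0$ there.
For later times we use the uniqueness of bounded solutions.
\end{proof}

\section{The case $q=q_S$}
\begin{proof}[\bf Proof of Theorem~\ref{THD}]
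Let $p:=p_S$, $2^*:=p+1$ and $G(u):=\int_0^uf$.
Then
\[
c\min\{u^p,u^{p+1}\}\le f(u)\le\min\{u^p,Cu^{p+1}\},\qquad0\le f'(u)\le C\min\{u^{p-1},u^p\},
\]
\[
W(u):=uf(u)-2^*G(u)=\int_0^u\frac{s^{2^*}\,ds}{(e+s)\log^2(e+s)}.
\]
In particular, $F(u)^{-N/2}\le Cu^{2^*}$.
By the Sobolev inequality it is enough to bound $\|\nabla u\|_2$.

\emph{Step 1. A threshold solution} (cf.\ \cite{NST}).
Fix a radially nonincreasing $\phi\in C_0^\infty(\RN)$ with $\phi\ge0$ and $\phi\not\equiv0$.
In this section constants may depend on $\phi$.
Let $u_\alpha$ be the maximal classical solution with initial function $\alpha\phi$.
It is radially nonincreasing.
On compact time intervals it decays rapidly in $x$, together with $\nabla u_\alpha$ and $\partial_tu_\alpha$, and it depends continuously on $\alpha$ in $L^\infty\cap H^1$.
The energy $\mathcal E(u):=\int(\frac12|\nabla u|^2-G(u))$ satisfies $\frac d{dt}\mathcal E(u_\alpha)=-\|\partial_tu_\alpha\|_2^2$.

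By the small data theory for $u^p$ in $L^{2^*}$ \cite{W} and by comparison, there is $\e_0>0$ with the following property.
If $\|u_\alpha(t)\|_{2^*}<\e_0$ at some time, then $u_\alpha$ is global and afterwards remains so small in $L^{2^*}$ that $\mathcal E(u_\alpha)\ge0$.
By monotonicity, $\mathcal E(u_\alpha)\ge0$ then holds at all times.
The set of these $\alpha>0$ is an open interval $(0,\alpha_*)$.
It is bounded, since $\mathcal E(\alpha\phi)<0$ for large $\alpha$.
We show that $u_{\alpha_*}$ is the required solution.
Throughout its lifespan $\|u_{\alpha_*}(t)\|_{2^*}\ge\e_0$.

\emph{Step 2. The gradient bound.}
Let $\alpha<\alpha_*$ and $u=u_\alpha$.
The function $f_0(u):=\int_0^u\min\{s^{p-1},s^p\}\,ds$ is convex, and $f\ge cf_0$.
For the center $(0,t+\tau)$, (\ref{m}) and Jensen's inequality give $-m'\ge cf_0(m)$.
Hence $\min\{m(\tau)^{p-1},m(\tau)^p\}\le C/\tau$.
For $\tau=|x|^2$, radial monotonicity gives $m(\tau)=S(\tau)[u(t)](0)\ge cu(x,t)$.
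Therefore $|x|^2f'(u)\le C$.
Since $w:=\partial_tu$ solves $\partial_tw=\Delta w+f'(u)w$, we obtain
\[
\frac12\frac d{dt}\int|x|^2w^2\le\int\big(N+|x|^2f'(u)\big)w^2\le-C\frac d{dt}\mathcal E(u).
\]
Thus $\||x|w\|_2\le C$, uniformly in $t$ and $\alpha$.
By $W\ge0$ and Hardy's inequality,
\[
\Big(\frac{2^*}2-1\Big)\|\nabla u\|_2^2\le2^*\mathcal E(u)+\int uw\le C+C\|\nabla u\|_2.
\]
Letting $\alpha\uparrow\alpha_*$, we conclude that $u:=u_{\alpha_*}$ satisfies $\|\nabla u\|_2\le C$ and $\mathcal E(u)\ge0$ throughout its lifespan.

\emph{Step 3. The lifespan is finite.}
Suppose that $u$ is global.
Then $\int_0^\infty\|\partial_tu\|_2^2\,dt<\infty$ and $\|u(t)\|_2\le C(1+\sqrt t)$.
Hence there are $t_j\to\infty$ such that $v:=u(t_j)$ and $g:=\partial_tu(t_j)$ satisfy
\[
-\Delta v=f(v)-g,\qquad\|g\|_2\to0,\qquad\int vg\to0.
\]
We regard $v$ as a function of $R=|x|$ and put $Y(R):=R^{(N-2)/2}v(R)$.
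Then $Y\le C$ by radial monotonicity, and $\int_0^\infty Y^2\,dR/R\le C$ by Hardy's inequality.
Multiplying the equation by $x\cdot\nabla v+\frac{N-2}2v$, we get
\[
\frac{N-2}2\int_{B(0,R)}W(v)=\int_{B(0,R)}g\Big(x\cdot\nabla v+\frac{N-2}2v\Big)-\int_{\partial B(0,R)}\Big(\frac R2v'^2+\frac{N-2}2vv'+RG(v)\Big),
\]
and therefore
\begin{equation}\label{ball}
\int_{B(0,R)}W(v)\le C\big(R\|g\|_2+Y(R)^2\big).
\end{equation}

Call $R$ \emph{bad} if $R^2f(v(R))>\frac{(N-2)^2}8v(R)$.
If there is no bad radius, then Hardy's inequality gives $\|\nabla v\|_2^2\le\frac12\|\nabla v\|_2^2+o(1)$.
This is impossible for large $j$, since $\|v\|_{2^*}\ge\e_0$.
So there is a bad radius $\lambda_j$.
Every bad radius satisfies $Y(R)\ge c$.
It also satisfies $R\le C$, because $R^2f(v)/v\le CY^{p-1}v\le CR^{-(N-2)/2}$.
Since $v$ is nonincreasing and $W$ is increasing,
\begin{equation}\label{Wlow}
\int_{B(0,\lambda_j)}W(v)\ge c\lambda_j^NW\big(c\lambda_j^{-(N-2)/2}\big)\ge\frac c{\log^2(e+1/\lambda_j)}.
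\end{equation}
Averaging (\ref{ball}) over $[R_1,R_1^2]$ with respect to $dR/R$, for large $R_1$, we see that the left side of (\ref{Wlow}) is at most $o(1)+C/\log R_1$.
Hence $L:=\log(1/\lambda_j)\to\infty$.

Each bad radius $\lambda$ gives $\int_{\lambda/2}^\lambda Y^2\,dR/R\ge c$.
So $[\lambda_j,\lambda_j^{1/2}]$ contains an interval of logarithmic length $cL$ which is free of bad radii.
Let $\psi$ be a radial cutoff supported in it, equal to $1$ on its logarithmic middle third, with $0\le\psi\le1$ and $|\nabla\psi|\le C/(L|x|)$.
Testing the equation with $v\psi^2$ and using Hardy's inequality, we obtain
\[
\|\nabla(v\psi)\|_2^2=\int v^2|\nabla\psi|^2+\int(f(v)-g)v\psi^2\le CL^{-2}+\frac12\|\nabla(v\psi)\|_2^2+C\lambda_j^{1/2}.
\]
Thus $\int Y^2\psi^2\,dR/R\le CL^{-2}$, and $Y(R)^2\le CL^{-3}$ for some $R\in[\lambda_j,\lambda_j^{1/2}]$.
Now (\ref{ball}) and (\ref{Wlow}) give $cL^{-2}\le C(e^{-L/2}+L^{-3})$, which is false for large $j$.
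Therefore $u$ blows up in finite time.
\end{proof}

\section{Summary and problems}
Let $N\ge3$ and $1\le q<\infty$.
By Theorems~\ref{THB} and \ref{THD}, the threshold integral is unbounded at blow-up for all $f\in X_q$ and all nonnegative solutions if and only if $q\ne q_S$.
For $q<q_S$ and locally Lipschitz $f$, Proposition~\ref{P1} and Theorems~\ref{THB} and \ref{THC} show that this one quantity governs existence, uniqueness and continuation.

Our argument needs a bound for $I_w$ on a whole time interval.

\begin{problem}
Under (\ref{S}), can the upper limit in Theorem~\ref{THB}~(i) be replaced by a limit, as in Proposition~\ref{P2}~(i)?
\end{problem}

The second exponential for $q_-\le1$ arises only in Step~3 of the proof of Theorem~\ref{THA}.

\begin{problem}
Does (\ref{A1}) hold with $H=CM^\kappa$ for $f\in X_1$?
What is the optimal rate in Theorem~\ref{THB}~(ii)?
\end{problem}

\end{document}
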